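\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newcommand{\pmt}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hC}{\widehat{\C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{question}{Question}

\title[Flat fronts with prescribed Gauss images]{Flat fronts in hyperbolic 3-space whose hyperbolic Gauss maps have prescribed images}
\author{Claude}
\date{Autonomous unpublished manuscript}
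\subjclass[2020]{Primary 53A35; Secondary 53D10, 30F20}

\begin{document}
\begin{abstract}
We show that any two domains in the ideal boundary of hyperbolic 3-space are exactly the images of the two hyperbolic Gauss maps of a weakly complete flat front, defined on an arbitrarily given bordered Riemann surface. We also determine which closed countable sets can be removed from the surface when the hyperbolic Gauss maps lie in a disk: they are precisely those satisfying the Blaschke condition. This classifies the conformal types of such fronts among surfaces of finite genus with countably many ends, provided that the point ends or the remaining ends are finite in number. Without this proviso, the Blaschke condition is shown to be insufficient.
\end{abstract}
\maketitle

\section{Introduction}
Flat surfaces in the hyperbolic 3-space $H^3=\SL(2,\C)/\SU(2)$ can be described by holomorphic data, as was shown by G\'alvez, Mart\'\i nez and Mil\'an \cite{GMM}. Following Kokubu, Umehara and Yamada \cite{KUY}, a {\it flat front\/} on a Riemann surface $M$ is a map $f=\L\L^*\colon M\to H^3$, where $\L$ is a holomorphic immersion of the universal cover of $M$ into $\SL(2,\C)$ which is {\it Legendrian}, that is,
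\begin{equation}\label{eq:L}
 \L=\pmt{A&B\\ C&D},\qquad \L^{-1}d\L=\pmt{0&\theta\\ \omega&0}.
\end{equation}
Its {\it hyperbolic Gauss maps\/} $G_+=A/C$ and $G_-=B/D$ are holomorphic maps from $M$ to $\partial H^3=\hC:=\C\cup\{\infty\}$. The front is {\it weakly complete\/} if the metric $|\omega|^2+|\theta|^2$ on $M$ is complete.

Mart\'\i n, Umehara and Yamada \cite{MUY} constructed a weakly complete flat front on the unit disk $\D$ such that $G_+$ and $G_-$ take values in a given open disk of $\hC$. Further examples come from complete Legendrian curves with small image. Alarc\'on, Forstneri\v c and L\'opez \cite{AFL} found such curves on every bordered Riemann surface (see also \cite{AF1}). Alarc\'on and Forstneri\v c \cite{AF2} found them on every surface of finite genus with countably many ends, none of which is a point end; they also allowed point ends surrounded by suitable labyrinths of other ends. Examples on the complements of certain Cantor sets are due to Forstneri\v c \cite{F}, and examples of arbitrary topology, dense in a given small domain, to Alarc\'on and Castro-Infantes \cite{AC}. If no condition is put on $G_\pm$, every open Riemann surface carries a weakly complete flat front (Alarc\'on \cite{A}).

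These results leave open which pairs of sets are the images of $G_+$ and $G_-$, and which conformal types occur when $G_\pm$ are bounded. For instance, a complete bounded Legendrian curve never has a puncture. The purpose of this paper is to give a necessary and sufficient condition involving the images and the conformal type together.

By a {\it bordered Riemann surface\/} we mean the interior $N$ of a compact connected Riemann surface with non-empty boundary. A set $E\subset N$ satisfies the {\it Blaschke condition\/} if
\begin{equation}\label{eq:B}
 \sum_{a\in E}g_N(a,z_0)<\infty\qquad\text{for some } z_0\in N\setminus E,
\end{equation}
where $g_N$ is the Green function. For $N=\D$ this means $\sum_{a\in E}(1-|a|)<\infty$. Domains are non-empty connected open sets, and countable sets may be finite or empty.

\begin{introtheorem}
Let $N$ be a bordered Riemann surface, $E\subset N$ a closed countable set, and $M=N\setminus E$. Let $\Omega_+,\Omega_-\subset\hC$ be domains whose complements have positive logarithmic capacity. Then the following are equivalent.
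\begin{enumerate}
\item There is a weakly complete flat front on $M$ with $G_\pm(M)\subset\Omega_\pm$.
\item There is a weakly complete flat front on $M$ with $G_\pm(M)=\Omega_\pm$.
\item $E$ satisfies the Blaschke condition, and $\Omega_+\cap\Omega_-\ne\emptyset$ unless $E=\emptyset$.
\end{enumerate}
Moreover, {\rm(3)} implies {\rm(2)} for arbitrary domains $\Omega_\pm\subset\hC$, and for every domain $M$ obtained from $N\setminus E$ by removing countably many pairwise disjoint closed disks in $N\setminus E$ with real analytic boundaries.
\end{introtheorem}

The theorem of \cite{MUY} is assertion (1) for $N=\D$, $E=\emptyset$ and $\Omega_+=\Omega_-$ a disk.

By He and Schramm \cite[Theorem 0.2]{HS}, an open Riemann surface of finite genus with countably many ends is biholomorphic to a domain in a compact Riemann surface whose complementary components are points ({\it point ends\/}) and closed geometric disks ({\it disk ends\/}). If there is no disk end, bounded holomorphic functions are constant. The theorem therefore decides the existence of a weakly complete flat front with $G_\pm$ in a disk whenever there are finitely many disk ends. It also has the following consequences.

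\begin{introcorollary}
{\rm(a)} An open Riemann surface of finite genus with countably many ends, finitely many of which are point ends, carries a weakly complete flat front with $G_\pm$ in a disk if and only if it has a disk end.

{\rm(b)} Let $M$ have finite topology and a disk end. Two domains in $\hC$ are the images of the hyperbolic Gauss maps of a weakly complete flat front on $M$ if and only if they intersect or $M$ has no point end.

{\rm(c)} Any two domains in $\hC$ are the images of the hyperbolic Gauss maps of a weakly complete flat front of any given open orientable topological type.
\end{introcorollary}

We do not obtain a classification when there are infinitely many ends of both kinds. In fact, the theorem becomes false if $N$ is allowed to be infinitely connected (Proposition \ref{prop:example}).

Our construction uses a bounded function $h$, vanishing exactly on $E$, and a function $u$ for which only $hu$ is required to be bounded. A path is long if $h$ tends to zero along it, and the other divergent paths are made long by the oscillation of $u$. The use of lacunary series to produce length goes back to Jones \cite{J}. We correct periods by the usual method of period dominating sprays (cf.\ \cite{AFL}), and the treatment of infinitely many disks follows \cite{AF2}.

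\section{Proof of the theorem}
We begin by expressing everything in terms of the map $G=(G_+,G_-)$ into
\[
 W:=\{(x,y)\in\hC\times\hC\,;\,x\neq y\}.
\]
In the notation of \eqref{eq:L}, the map $(A/C,B/D)\colon\SL(2,\C)\to W$ is a principal bundle for the right action of the diagonal matrices. The diagonal part of the Maurer--Cartan form is a holomorphic connection, invariant under M\"obius transformations, whose horizontal curves are the Legendrian curves. With respect to the section
\[
 \pmt{x&y/(x-y)\\ 1&1/(x-y)}
\]
over $W\cap\C^2$, its connection form is $dx/(x-y)$. Hence the holonomy of a holomorphic map $G\colon M\to W$ along a loop avoiding the poles of $G_\pm$ is trivial if and only if
\begin{equation}\label{eq:period}
 \oint\frac{dG_+}{G_+-G_-}\in2\pi i\Z .
\end{equation}
A holomorphic immersion $G\colon M\to W$ with trivial holonomy lifts to a Legendrian immersion of $M$, and so is the pair of hyperbolic Gauss maps of a flat front. This is a form of the representation formula in \cite{KUY}. Lengths in $\hC$ and $\hC\times\hC$ will be spherical.

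\begin{lemma}\label{lem:complete}
A flat front is weakly complete if and only if there is no divergent path $\gamma$ in $M$ such that $G\circ\gamma$ has finite length and converges to a point of $W$.
\end{lemma}

\begin{proof}
The metric $|\omega|^2+|\theta|^2$ is induced by a left invariant, hence complete, metric of $\SL(2,\C)$. If $\L\circ\gamma$ has finite length, it converges, and $G\circ\gamma$ has the two stated properties. Conversely, assume these properties and trivialize the bundle near the limit of $G\circ\gamma$. The connection form is bounded there, so the logarithm of the fiber coordinate of $\L\circ\gamma$ has finite variation. Thus $\L\circ\gamma$ has finite length.
\end{proof}

The necessity of (3) holds on every Riemann surface.

\begin{proposition}\label{prop:nec}
Let $E$ be a non-empty closed countable subset of a Riemann surface $N$. Suppose that the hyperbolic Gauss maps of a weakly complete flat front on $M=N\setminus E$ take values in domains $\Omega_\pm$ whose complements have positive capacity. Then $G_\pm$ extend meromorphically to $N$, and $E=\{G_+=G_-\}$. Moreover $\Omega_+\cap\Omega_-\neq\emptyset$, the surface $N$ has a Green function, and \eqref{eq:B} holds.
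\end{proposition}

\begin{proof}
The points near which $G_+$ or $G_-$ has no meromorphic extension form a closed countable set. It has no isolated point by Picard's theorem, so it is empty. Suppose that $G_+(a)\ne G_-(a)$ for some $a\in E$. A short segment from a point of $M$ towards $a$, stopped when it first meets $E$, then contradicts Lemma \ref{lem:complete}. Hence $E=\{G_+=G_-\}$, and $E$ is discrete.

If $G_+$ were constant, we could assume $G_+=\infty$. Then $|\omega|^2+|\theta|^2$ would be a constant multiple of $|dG_-|^2$, and completeness would force $G_-(M)=\C$, contrary to the hypothesis. Thus $G_+$, and likewise $G_-$, is an open map. For $a\in E$, both $\Omega_+$ and $\Omega_-$ therefore contain a punctured neighborhood of $G_+(a)$.

Let $[x,y]$ be the chordal distance. By Frostman's theorem there are probability measures $\mu_\pm$ on $\hC\setminus\Omega_\pm$ whose potentials $P_\pm(x)=\int\log[x,y]\,d\mu_\pm(y)$ are bounded. The function
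\[
 v:=c-\log[G_+,G_-]+P_+(G_+)+P_-(G_-)
\]
is harmonic on $M$, since the terms $\frac12\log(1+|G_\pm|^2)$ cancel, and it is positive if the constant $c$ is large. In a coordinate $z$ centered at a point of $E$, the function $v+\log|z|$ is bounded below near $z=0$. So $v$ is a non-constant positive superharmonic function on $N$, and $g_N$ exists. By the maximum principle, $v$ dominates every finite partial sum of $\sum_{a\in E}g_N(a,\cdot)$.
\end{proof}

\medskip
We turn to the construction. Assume (3), with $\Omega_\pm$ and $M$ as in the last sentence of the theorem. Note that \eqref{eq:B} makes $E$ discrete. We set
\begin{gather*}
 S:=\{|\Im w|<\pi/2\},\qquad S':=\{|\Im w|<3\},\\
 V:=\{|\Im w|\le1,\ |\Re w|\ge2\},\qquad
 \kappa(w):=\begin{cases}\tanh(w/2)&(E\ne\emptyset),\\ \exp(-e^w)&(E=\emptyset).\end{cases}
\end{gather*}
The function $\kappa$ is holomorphic on $S'$. It maps $S$ conformally onto $\D$ in the first case, and covers $\D\setminus\{0\}$ by $S$ in the second. The domains $\Omega_\pm$ enter the proof only through the next lemma.

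\begin{lemma}\label{lem:sigma}
There exist holomorphic immersions $\sigma_\pm\colon S'\to\Omega_\pm$ and a number $\eta\in(0,1/20)$ with the following properties.
\begin{enumerate}
\item[(i)] $\sigma_+(w)\ne\sigma_-(w+t\kappa(w))$ if $w\in S$, $\kappa(w)\ne0$ and $|t|\le\eta$.
\item[(ii)] If $E\ne\emptyset$, then $\sigma_+(0)=\sigma_-(0)\ne\infty$ and $\sigma_-'(0)=2\sigma_+'(0)$.
\item[(iii)] $\sigma_\pm(V)=\Omega_\pm$.
\item[(iv)] If $\Re w$ is unbounded on a path in $S$, then its image under $\sigma_+$ has infinite length.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose domains $U_\pm\subset\C$ and surjective holomorphic immersions $\pi_\pm\colon U_\pm\to\Omega_\pm$. A M\"obius transformation will do for a proper subdomain of $\hC$; for $\hC$ itself, take $z^2+2/z$ on $\{z^3\ne1\}$. Put $s(w):=\tanh(w/10)$. On the strip $|\Im w|<4$ we have
\begin{equation}\label{eq:s}
\begin{gathered}
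 |s|<1,\qquad |\arg s'|\le4/5,\qquad |s'|\asymp e^{-|\Re w|/5},\\
 |s-\operatorname{sign}\Re w|\le c\,e^{-|\Re w|/5}.
\end{gathered}
\end{equation}
In this proof, $c$ denotes absolute constants.

We first choose a polygonal line in $\C^2$ with edges $[m_n-a_n,m_n+a_n]$ $(n\in\Z)$, where $m_n+a_n=m_{n+1}-a_{n+1}$. We indicate the two coordinates by $\pm$ and put $D_n^\pm:=m_n^\pm+a_n^\pm\overline\D$. The requirements are as follows.
\begin{enumerate}
\item[(P1)] $a_n^\pm\ne0$, $|\arg(a^\pm_{n+1}/a^\pm_n)|\le1$, and $D_n^\pm\subset U_\pm$.
\item[(P2)] $\pi_+(D_n^+)\cap\pi_-(D_n^-)=\emptyset$, unless $n=0$ and $E\neq\emptyset$. In that case, the two maps $t\mapsto\pi_\pm(m_0^\pm+a_0^\pm t)$ satisfy (ii) and agree on $\overline\D$ only at $0$.
\item[(P3)] For each sign, the sets $m_n^\pm+a_n^\pm s(\frac14\D)$ $(n\ne0)$ cover $U_\pm$.
\item[(P4)] There are two edges whose sets $\pi_+(D_n^+)$ are disjoint, and each of them occurs for infinitely many positive and infinitely many negative $n$.
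\end{enumerate}
To obtain it, note that $W':=\{(x,y)\in U_+\times U_-\,;\,\pi_+(x)\ne\pi_-(y)\}$ is a domain which projects onto both $U_+$ and $U_-$. By the Lindel\"of property, countably many short edges centered in $W'$ suffice for (P3). The exceptional edge in (P2) exists because $\Omega_+\cap\Omega_-\ne\emptyset$. Arrange these edges and those of (P4) in a two-sided sequence. Join the end of each to the beginning of the next by a smooth arc in $W'$, matching the directions at both ends. By general position, neither component of its velocity vanishes. Replacing each arc by a sufficiently fine inscribed polygon gives (P1)--(P4).

Given $\eps_n>0$, choose an increasing real sequence $(x_n)_{n\in\Z}$ with $x_0=0$ and gaps at least $10$, such that
\begin{equation}\label{eq:gaps}
 \sum_{k\ne n}|a_k|e^{-|x_k-x_n|/10}\le\eps_n\qquad(n\in\Z).
\end{equation}
It suffices to take all gaps large enough, since $|x_k-x_n|\ge(d_k+d_n)/2$, where $d_n$ is the smaller gap adjacent to $x_n$. Define $T=(T_+,T_-)$ on $|\Im w|<4$ by
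\[
 T(w):=m_0+a_0s(w)+\sum_{k>0}a_k\bigl(s(w-x_k)+1\bigr)+\sum_{k<0}a_k\bigl(s(w-x_k)-1\bigr).
\]
By \eqref{eq:s} and \eqref{eq:gaps},
\begin{equation}\label{eq:T}
 |T(w)-m_n-a_ns(w-x_n)|\le c\,\eps_n
\end{equation}
whenever $\frac12(x_{n-1}+x_n)-1\le\Re w\le\frac12(x_n+x_{n+1})+1$.
For $x_n\le\Re w\le x_{n+1}$, the terms of $T_\pm'$ with indices $n$ and $n+1$ make an angle of at most $13/5<\pi$. The sum of all other terms has modulus at most
\[
 c\,\eps_n|s'(w-x_n)|+c\,\eps_{n+1}|s'(w-x_{n+1})|.
\]
Hence, if the $\eps_n$ are small enough, $\sigma_\pm:=\pi_\pm\circ T_\pm$ are well defined immersions.

If $E\ne\emptyset$, we replace $\sigma_-(w)$ by $\sigma_-(w+c_1+c_2s(w))$, choosing $c_1$ and $c_2$ so that (ii) holds. By (P2) and \eqref{eq:T}, this is possible with $c_1,c_2\to0$ as $\eps_0\to0$. The new map is again an immersion of $S'$.

For small $\eps_n$, (P3), \eqref{eq:T} and Rouch\'e's theorem show that $T_\pm$ take every value of $U_\pm$ in the disks $|w-x_n|<1/2$ $(n\ne0)$. Thus $\sigma_\pm$ take every value of $\Omega_\pm$ in the disks $|w-x_n|<1$ $(n\neq0)$, which lie in $V$. This is (iii). A path as in (iv) crosses the lines $\Re w=x_n$ for all large positive or all large negative $n$, so (iv) follows from (P4) and \eqref{eq:T}.

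Finally, (P2) and \eqref{eq:T} give (i) for any $\eta<1/20$, except when $E\neq\emptyset$ and $w$ lies in the compact set $Q:=\{w\in\overline S\,;\,x_{-1}\le2\Re w\le x_1\}$. In that case, if $\eps_0$ is small, (P2), \eqref{eq:T} and Hurwitz's theorem show that $\sigma_+\ne\sigma_-$ on $Q\setminus\{0\}$. Near $0$ we have
\[
 \sigma_+(w)-\sigma_-(w+t\kappa(w))=-\sigma_+'(0)(1+t)w+O(w^2).
\]
By compactness, (i) holds on $Q$ for small $\eta$.
\end{proof}

We regard $\overline N$ as a compact domain with real analytic boundary in an open Riemann surface, on which we fix a Riemannian metric. A function is holomorphic on a compact set if it is so on a neighborhood. By Ahlfors \cite{Ah}, every bordered Riemann surface has a proper holomorphic map $\chi$ onto $\D$. Such an {\it Ahlfors map\/} is holomorphic on the closure, and $d\chi\ne0$ on the boundary.

Let $C_1,C_2,\dots$ be the removed disks. If there are any, then $\bigcup\partial C_j$ is closed in $N\setminus E$, since its complement is the union of $M$ and the interiors of the disks. By Baire's theorem, some $\partial C_i$ contains an arc with a neighborhood meeting no other disk. We may replace $N$ by $N\setminus C_i$, which decreases the Green function and so preserves \eqref{eq:B}. Thus in all cases we may assume that $\partial N$ contains an open arc $\Gamma$ having a neighborhood that meets none of the disks. We set
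\[
 N_0:=N,\qquad N_j:=N\setminus(C_1\cup\dots\cup C_j).
\]
If the family of disks is finite, this sequence is understood to be eventually constant.

Given $\zeta\in\Gamma$, we say that a pair of functions $(p,u)$ is {\it admissible\/} on $N_j$ if the following three conditions hold, where $h:=\kappa\circ p$.
\begin{enumerate}
\item[(A1)] $p\colon N_j\to S$ is holomorphic, the zero set of $h$ is $E$, and $\limsup_{z\to\zeta}|h(z)|=1$. If $E=\emptyset$, then $e^p$ extends continuously to $\zeta$.
\item[(A2)] $u$ is holomorphic on $\overline N_j$, and $\sup_{N_j}|hu|<\eta$.
\item[(A3)] The following map has trivial holonomy:
\begin{equation}\label{eq:G}
 G:=\bigl(\sigma_+(p),\sigma_-(q)\bigr)\colon N_j\setminus E\longrightarrow W,\qquad q:=p+h^2u.
\end{equation}
\end{enumerate}
The values of $G$ lie in $W$ by Lemma \ref{lem:sigma}(i), and (A1) implies that $p$ is not constant. An admissible pair on $N_j$ restricts to one on $N_{j+1}$.

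Under (A1) and (A2), we have $q=p+O(p^2)$ near a point of $E$. By Lemma \ref{lem:sigma}(ii), the form $dG_+/(G_+-G_-)+dp/p$ is holomorphic there. Hence the holonomy around the points of $E$ is always trivial, and it is enough to check \eqref{eq:period} on a homology basis of $N_j$.

\begin{lemma}\label{lem:start}
For some $\zeta\in\Gamma$, there is an admissible pair $(p_0,0)$ on $N$.
\end{lemma}

\begin{proof}
If $u=0$, then $G=(\sigma_+,\sigma_-)\circ p$. The map $(\sigma_+,\sigma_-)$ has trivial holonomy on $S\setminus\kappa^{-1}(0)$, because $S$ is simply connected and the residue at $0$ is $-1$ when $E\ne\emptyset$. So only (A1) has to be arranged. If $E=\emptyset$, take any $\zeta\in\Gamma$ and $p_0=\log(1-\chi)$, where $\chi$ is an Ahlfors map with $\chi(\zeta)=1$.

Let $E\ne\emptyset$. By \eqref{eq:B}, the sum $-\sum_{a\in E}g_N(a,\cdot)$ is a negative harmonic function on $N\setminus E$. By the Behnke--Stein theorem, a harmonic function on $\overline N$ can have any prescribed conjugate periods. Adding a suitable one, we obtain $\log|b|$ for a bounded holomorphic function $b$ on $N$ with zero set $E$.

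Put $b^*(x):=\limsup_{z\to x}|b(z)|$ for $x\in\partial N$. Since $b\not\equiv0$, there is $x_1\in\Gamma$ with $b^*(x_1)>0$. Let $\phi$ be holomorphic on $\overline N$, with a simple zero at $x_1$ and no other zero. If $x'\notin\overline N$ is close to $x_1$, a suitable constant multiple $F$ of $1/(\phi-\phi(x'))$ is holomorphic on $\overline N$ and satisfies $\Re F(x_1)>\max_{\partial N\setminus\Gamma}\Re F$. For large $k$, the upper semicontinuous function $b^*e^{k\Re F}$ attains its maximum $\mu$ at a point $\zeta\in\Gamma$. Then $p_0:=\kappa^{-1}(be^{kF}/\mu)$ satisfies (A1).
\end{proof}

We fix this $\zeta$ from now on. For a second pair $(p',u')$ we write $h'=\kappa\circ p'$; primes on $p$, $u$ and $h$ never denote derivatives.

\begin{lemma}\label{lem:period}
Let $(p,u)$ be admissible on $N_j$, and let $\eps>0$ and $\eta'<\eta$.
\begin{enumerate}
\item[(a)] Suppose that $(p',u')$ satisfies {\rm(A1)} and {\rm(A2)} with $|h'u'|\le\eta'$, and is sufficiently close to $(p,u)$ in the compact-open topology. Then $(p',u'+\psi)$ is admissible for some holomorphic function $\psi$ on $\overline N_j$ of $C^1$-norm less than $\eps$.
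\item[(b)] For any compact set $K\subset M$, there is a holomorphic function $\psi$ on $\overline N_j$ of $C^1$-norm less than $\eps$ such that $(p,u+\psi)$ is admissible and its map \eqref{eq:G} is an immersion on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the finite set of critical points of $p$ in $K$; for (a), take $Y=\emptyset$. Choose a wedge $\Lambda\subset N_j\setminus(E\cup Y)$ of piecewise smooth simple loops $\gamma_1,\dots,\gamma_l$ which is a deformation retract of $\overline N_j$. After a M\"obius transformation, $G_\pm$ are finite on $\Lambda$. The derivative of the period \eqref{eq:period} along $\gamma_i$ with respect to $u$, in the direction $\psi$, is
\[
 \int_{\gamma_i}\psi\beta,\qquad \beta:=\frac{h^2\sigma_-'(q)\,dG_+}{(G_+-G_-)^2}\not\equiv0.
\]
We use the Mergelyan--Bishop theorem \cite{Bi}: on a compact set without holes in an open Riemann surface, every continuous function which is holomorphic in the interior is a uniform limit of global holomorphic functions. Apply it to the union of $\Lambda$ and small disks around the points of $Y$, in a neighborhood of $\overline N_j$. It shows that the linear map
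\[
 \psi\longmapsto\Bigl(\bigl(\textstyle\int_{\gamma_i}\psi\beta\bigr)_{i\le l},\ (d\psi(y))_{y\in Y}\Bigr)
\]
has dense range, and hence is surjective.

In particular, on a suitable $l$-dimensional space of functions $\psi$, the period map of $(p,u+\psi)$ is biholomorphic near $\psi=0$. The period map of $(p',u'+\psi)$ is uniformly close to it. So it takes the period vector of $(p,u)$ as its value at some small $\psi$, which proves (a).

By the same surjectivity and the submersion theorem, there are arbitrarily small $\psi$ which preserve the periods and satisfy $d(u+\psi)\ne0$ on $Y$. At the points of $Y$ we then have $dq=h^2d(u+\psi)\ne0$, while $dp\neq0$ on $K\setminus Y$. This proves (b).
\end{proof}

The next lemma is a variant of \cite[Lemma 2.2]{AF2} which allows branch points.

\begin{lemma}\label{lem:stable}
Let $K\subset N_j$ be a non-empty compact set, $L>0$, and let $u$ be holomorphic on $\overline N_j$. Suppose that $u\circ\gamma$ has length greater than $L$ for every continuous path $\gamma$ in $\overline N_j$ from $K$ to $\partial N_j$. Then there is $\tau>0$ with the following property. If $\gamma\colon[0,1]\to\overline N_j$ starts in $K$ and ends within distance $\tau$ of $\partial N_j$, then every path $v\colon[0,1]\to\C$ with $|v-u\circ\gamma|\le\tau$ has length greater than $L$.
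\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\gamma_k,v_k$ for $\tau=1/k$. After reparametrization, the $v_k$ are $(L+1)$-Lipschitz. Suppose that the $\gamma_k$ are not equicontinuous. Along a subsequence, they then have subarcs whose diameters are bounded below and whose images under $u$ have diameters tending to zero. A Hausdorff limit of these arcs is a non-degenerate continuum on which $u$ is constant. This is impossible, since $u$ is a non-constant holomorphic function. So a subsequence of $\gamma_k$ converges uniformly to a path $\gamma$ from $K$ to $\partial N_j$. Then $u\circ\gamma=\lim v_k$ has length at most $L$, a contradiction.
\end{proof}

We call an admissible pair $(p',u')$ on $N_j$ an {\it $(\eps,K)$-modification\/} of $(p,u)$ if
\begin{equation}\label{eq:mod}
\begin{gathered}
 |h'|\le|h|\quad\text{and}\quad|h'(u'-u)|<\eps\quad\text{on }N_j,\\
 |p'-p|+|u'-u|<\eps\quad\text{on }K.
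\end{gathered}
\end{equation}
An $(\eps',K)$-modification of an $(\eps,K)$-modification is an $(\eps+\eps',K)$-modification. The main step of the proof is the following.

\begin{proposition}\label{prop:key}
Let $(p,u)$ be admissible on $N_j$, let $K\subset M$ be a non-empty compact set, and let $w\in V$ and $\eps,L>0$. Then there is an $(\eps,K)$-modification $(p',u')$ with the following properties.
\begin{enumerate}
\item[(a)] There is a closed topological disk $\Delta\subset M$ such that $|p'-w|>2/5$ on $\partial\Delta$ and $\min_\Delta|p'-w|<1/10$.
\item[(b)] $u'\circ\gamma$ has length greater than $L$ for every continuous path $\gamma$ in $\overline N_j$ from $K$ to $\partial N_j$.
\item[(c)] The map \eqref{eq:G} of $(p',u')$ is an immersion on $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Property (a) survives modifications which are small on $\Delta$. By Lemma \ref{lem:stable}, property (b) survives the addition of a small function on $\overline N_j$ to $u'$, and such an addition yields (c) by Lemma \ref{lem:period}(b). It therefore suffices to achieve (a) and (b) separately, each for arbitrary $\eps$ and $K$.

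Both are obtained by the same operation. A {\it $\delta$-model\/} is a pair of holomorphic functions $\Phi,\Psi$ on $\overline\D$ such that
\[
 \Phi(0)=0,\quad|\Psi(0)|\le\delta,\quad\Re\Psi\ge0,\quad\Re\Psi(1)=0,\quad|\Phi e^{-\Psi}|\le\delta.
\]
Let $\chi$ be an Ahlfors map of $N_j$ with $\chi(\zeta)=1$. For a positive integer $n$, put
\begin{equation}\label{eq:step}
 h':=h\,e^{-\Psi(\chi^n)},\qquad u':=u+\Phi(\chi^n)+\psi .
\end{equation}
Here $p':=\kappa^{-1}(h')$ if $E\neq\emptyset$, and $p':=\log(e^p+\Psi(\chi^n))$ if $E=\emptyset$. Then $p'$ satisfies (A1), and $|h'|\le|h|$ and $|h'\Phi(\chi^n)|\le\delta$. As $n\to\infty$, we have $\Psi(\chi^n)\to\Psi(0)$ and $\Phi(\chi^n)\to0$ locally uniformly on $N_j$. Hence Lemma \ref{lem:period}(a) gives the following: for every sufficiently small $\delta$, every $\delta$-model and all large $n$, there is $\psi$ of $C^1$-norm less than $1$ for which \eqref{eq:step} is an $(\eps,K)$-modification. It remains to choose the model and $n$.

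\smallskip
{\it Proof of\/} (a). Take $z_k\to\zeta$ with $|h(z_k)|\to1$. The function $\ell=\log\chi$ is a coordinate centered at $\zeta$, in which $N_j$ is given by $\Re\ell<0$. Let $n_k$ be the integer part of $-1/\Re\ell(z_k)$. Choose integers $l_k$ such that $v_k:=n_k\ell(z_k)-2\pi il_k$ satisfies $|\Im v_k|\le\pi$, and note that $\Re v_k\to-1$. The maps
\[
 \phi_k(v):=\ell^{-1}\bigl((v+2\pi il_k)/n_k\bigr)
\]
are defined on any compact subset of the left half-plane for large $k$, and converge there to $\zeta$. They satisfy $\chi^{n_k}(\phi_k(v))=e^v$ and $\phi_k(v_k)=z_k$. By Montel's theorem and the maximum principle, we may assume that $h\circ\phi_k$ converges locally uniformly to a constant $e^{-iy}$ with $y$ real. If $E=\emptyset$, we take $iy$ to be the value of $e^p$ at $\zeta$.

Let $\lambda(t):=\kappa^{-1}(e^{-t})$ if $E\ne\emptyset$, and $\lambda(t):=\log t$ otherwise. This is a covering of $S\setminus\kappa^{-1}(0)$ by the right half-plane. The closed disk $B$ of radius $1/2$ about $w$ lies in $S\setminus\{0\}$; let $Z$ be one of its lifts. We use the model
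\[
 \Phi=0,\qquad\Psi(z)=\delta\,\frac{1-z}{1+rz}\qquad(0<r<1).
\]
The function $\Psi$ maps $\D$ conformally onto the disk with diameter $(0,2\delta/(1-r))$. So $Z-iy\subset\Psi(\D\setminus\{0\})$ if $\delta<\min_Z\Re t$ and $r$ is close to $1$. Consequently, $v\mapsto\lambda(iy+\Psi(e^v))$ maps some closed topological disk $Z'$ of the left half-plane conformally onto $B$. With $n=n_k$ in \eqref{eq:step}, the functions $p'\circ\phi_k$ converge to this map uniformly on $Z'$. For large $k$, the set $\Delta:=\phi_k(Z')$ avoids $E$, because $h\ne0$ on it, and avoids the disks $C_i$, because $\zeta\in\Gamma$. It therefore satisfies (a).

\smallskip
{\it Proof of\/} (b). Put $\nu_k:=100^k$ and
\[
 \Phi(z):=m^{-2/3}\sum_{k=1}^{2m}(-1)^kz^{\nu_k}.
\]
Let $\Psi$ be the polynomial with $\Psi(0)$ real and $\Re\Psi=|\Phi|^2/\delta^2$ on $\partial\D$. Then $\Re\Psi(1)=0$ and $\Psi(0)=2m^{-1/3}\delta^{-2}$. Since $te^{-t^2}\le1$, the maximum principle gives $|\Phi e^{-\Psi}|\le\delta$. We fix $m$ so large that $(\Phi,\Psi)$ is a $\delta$-model and $m^{1/3}>10L$.

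The annuli $R_k:=\{1-2/\nu_k\le|z|\le1-1/\nu_k\}$ $(1\le k\le2m)$ are disjoint. On $R_k$ we have
\[
 |z|^{\nu_k-1}\ge\frac18,\qquad\sum_{i<k}\nu_i\le\frac{\nu_k}{99},\qquad
 \sum_{i>k}\nu_i|z|^{\nu_i-1}\le2\nu_k\sum_{l\ge1}100^le^{-100^l}\le\frac{\nu_k}{100},
\]
and so $|\Phi'|\ge m^{-2/3}\nu_k/10$. As $n\to\infty$, the sets $\{\chi^n\in R_k\}$ approach $\partial N_j$, where $d\chi\ne0$. On these sets $|d(\chi^n)|\ge n|d\chi|/2$, whereas $|d(u+\psi)|$ is bounded independently of $n$. Hence, for large $n$,
\[
 |du'|\ge\frac{m^{-2/3}\nu_k}{20}\,|d(\chi^n)|\qquad\text{on }\{\chi^n\in R_k\}.
\]
For large $n$ we also have $|\chi^n|<1/2$ on $K$. If $\gamma$ joins $K$ to $\partial N_j$, then $\chi^n\circ\gamma$ crosses each $R_k$, whose width is $1/\nu_k$. Thus $u'\circ\gamma$ has length at least $2m\cdot m^{-2/3}/20>L$.
\end{proof}

\begin{proof}[Proof of the theorem]
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{prop:nec}. We prove that (3) implies (2) in the general setting fixed above.

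Let $(w_j)_{j\ge1}$ be dense in $V$. We start from the pair $(p_0,u_0)=(p_0,0)$ of Lemma \ref{lem:start}. At the $j$-th step we apply Proposition \ref{prop:key} on $N_j$ to $(p_{j-1},u_{j-1})$, with $w=w_j$, $L=j$, a compact set $K_j\subset M$ and a number $\eps_j$. This gives a pair $(p_j,u_j)$ and a disk $\Delta_j$. Let $\tau_j$ be the number given by Lemma \ref{lem:stable} for $u_j$, $K_j$ and $L=j$. We choose the $K_j$ so that they exhaust $M$ and the interior of $K_{j+1}$ contains $K_j\cup\Delta_j$. We choose the $\eps_j$ successively so small that
\begin{equation}\label{eq:eps}
 \sum_{i\ge1}\eps_i<\eta,\qquad j\sum_{i>j}\eps_i\le\tau_j\quad(j\ge1).
\end{equation}
Then $(p_j,u_j)$ converges locally uniformly on $M$ to a pair $(p,u)$. Taking each $\eps_i$ smaller if necessary, we ensure that the limit retains the following open conditions for every $j$: on $K_j$, the function $p$ has values in $S$, the function $h=\kappa\circ p$ has no zero, and $(p,q)$ is an immersion, where $q=p+h^2u$; and property (a) of Proposition \ref{prop:key} holds for $w_j$ and $\Delta_j$.

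By \eqref{eq:mod}, we have on $M$
\begin{equation}\label{eq:tail}
 |h|\le|\kappa\circ p_j|,\qquad|h(u-u_j)|\le\sum_{i>j}\eps_i\qquad(j\ge0).
\end{equation}
In particular $|hu|<\eta$, so \eqref{eq:G} defines a holomorphic immersion $G\colon M\to W$. Its holonomy is trivial by continuity. It therefore comes from a flat front on $M$, and $G_\pm(M)\subset\Omega_\pm$.

To determine the images, let $w\in V$ and choose $j$ with $|w-w_j|<1/20$. Since $|q-p|<1/20$, both $|p-w|$ and $|q-w|$ exceed $3/10$ on $\partial\Delta_j$ and are less than $1/5$ somewhere in $\Delta_j$. By the minimum principle, $p$ and $q$ both take the value $w$. Lemma \ref{lem:sigma}(iii) now gives $G_\pm(M)=\Omega_\pm$.

Finally, suppose that the front is not weakly complete, and let $\gamma\colon[0,1)\to M$ be a path as in Lemma \ref{lem:complete}. By Lemma \ref{lem:sigma}(iv), $\Re p$ is bounded on $\gamma$. So $p\circ\gamma$ and $q\circ\gamma$ stay in a compact subset of $S'$. As $\sigma_\pm$ are immersions, these two paths have finite length, and so has $h\circ\gamma$. If $h\circ\gamma$ tended to $0$, we would have $E\ne\emptyset$ and $p,q\to0$, and the limit of $G\circ\gamma$ would not lie in $W$. Hence $|h|\ge c>0$ on $\gamma$. It follows that $u=(q-p)/h^2$ has finite variation along $\gamma$.

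On the other hand, $\gamma$ has a cluster point in $\overline N\setminus M$. This point is not in $E$, because $c\le|\kappa\circ p_0|$ on $\gamma$. So it lies on $\partial N$ or on some $\partial C_i$, and hence on $\partial N_j$ for all large $j$. For large $j$ we also have $\gamma(0)\in K_j$ and $1/c\le j$. Then \eqref{eq:eps} and \eqref{eq:tail} give $|u-u_j|\le\tau_j$ on $\gamma$. By Lemma \ref{lem:stable}, the length of $u\circ\gamma$ exceeds $j$ for all large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of the corollary]
(a) Realize the surface in a compact Riemann surface by the He--Schramm theorem. If there is a disk end, apply the last sentence of the theorem, taking for $N$ the complement of that disk and for $E$ the finite set of point ends. If there is none, Proposition \ref{prop:nec} excludes the front, since a compact surface has no Green function.

(b) Here $M=N\setminus E$ with $N$ bordered and $E$ finite, so sufficiency follows from the theorem. If the two domains are disjoint, their complements have positive capacity, and Proposition \ref{prop:nec} shows that $E$ must be empty.

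(c) Apply the theorem with $E=\emptyset$ to a bordered Riemann surface $N$ with non-abelian fundamental group. Every open orientable surface is homeomorphic to a covering space of such an $N$ (see \cite[Proposition 1.1]{BCC}). Pulling the front back by the covering preserves weak completeness and the images of $G_\pm$.
\end{proof}

\begin{remark}
If $\Omega_\pm$ are disks, the equivalence of (1), (2) and (3) holds for every closed set $E\subset N$ of zero one-dimensional Hausdorff measure. Indeed, Painlev\'e's theorem then extends $G_\pm$ across $E$, and the rest of the proof of Proposition \ref{prop:nec} is unchanged. In particular, the Cantor sets of \cite{F} cannot be replaced by Cantor sets of zero length in our problem.
\end{remark}

Since Proposition \ref{prop:nec} holds on every Riemann surface, one might expect the Blaschke condition to be sufficient whenever $N$ itself carries a weakly complete flat front with bounded hyperbolic Gauss maps. This is not the case.

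\begin{proposition}\label{prop:example}
There is a domain $N$, obtained from $\D$ by removing a locally finite family of disjoint closed round disks, and a closed discrete set $E\subset N$ satisfying \eqref{eq:B}, such that $N$ carries a weakly complete flat front with $G_\pm$ in a disk but $N\setminus E$ does not.
\end{proposition}

\begin{proof}
Any such $N$ carries a front, by the theorem. By Proposition \ref{prop:nec}, applied with $\Omega_\pm=\D$, it suffices to arrange that every bounded holomorphic function on $N$ vanishing on $E$ is zero.

Fix $1/2<t_1<t_2<\cdots\to1$. Suppose that finitely many disks and points have been chosen in $\{1/2<|z|<t_{2n-1}\}$, and let $P$ be $\{|z|<t_{2n+1}\}$ with these disks removed. By Montel's theorem and the identity theorem, there is a finite set $Y\subset\{|z|=t_{2n}\}$ such that every holomorphic $\phi\colon P\to\overline\D$ vanishing on $Y$ satisfies $|\phi|\le1/(2n)$ on $\{|z|\le1/4\}$. For small $r>0$ and each $y\in Y$, remove the disk $\{|z-y|\le r\}$ and add the point $y+r\log(1/r)$ to $E$.

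Let $\phi_r$ be holomorphic on $P$ minus the new disks, bounded by $1$, and zero at the new points. The principal part of its Laurent series about $y$ has modulus at most $r/(|z-y|-r)$, which tends to $0$ at the new point as $r\to0$. Hence every locally uniform limit of such functions, as $r\to0$, extends to $P$ and vanishes on $Y$. For small $r$, all these functions therefore satisfy $|\phi_r|\le1/n$ on $\{|z|\le1/4\}$.

Next fix $d>0$ such that the disks $\{|z-y|\le d\}$ lie in $\{1/2<|z|<1\}$. The Green function with pole $0$ of $\D\setminus\{|z-y|\le r\}$ is less than $1$ on $|z-y|=d$. By the maximum principle, whatever disks are removed later,
\[
 g_N\bigl(y+r\log(1/r),0\bigr)\le\frac{\log\log(1/r)}{\log(d/r)}.
\]
We take $r$ so small that, in addition, the sum of these bounds over $Y$ is less than $2^{-n}$. This completes the $n$-th step.

The resulting set $E$ satisfies \eqref{eq:B}. A holomorphic function $N\to\overline\D$ vanishing on $E$ is bounded by $1/n$ on $\{|z|\le1/4\}$ for every $n$, and so is zero.
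\end{proof}

This example suggests replacing \eqref{eq:B} by the stronger necessary condition contained in Proposition \ref{prop:nec}. We have not been able to settle the resulting problem, which involves infinitely many period conditions at once.

\begin{question}
Let $N$ have finite genus and countably many ends, all of them disk ends, and let $E$ be the zero set of a non-zero bounded holomorphic function on $N$. Does $N\setminus E$ carry a weakly complete flat front whose hyperbolic Gauss maps lie in a disk?
\end{question}

\begin{thebibliography}{99}
\bibitem{Ah} L. V. Ahlfors, {\it Open Riemann surfaces and extremal problems on compact subregions}, Comment. Math. Helv. {\bf 24} (1950), 100--134.
\bibitem{A} A. Alarc\'on, {\it Proper holomorphic Legendrian curves in $SL_2(\C)$}, J. Geom. Anal. {\bf 27} (2017), 3013--3029.
\bibitem{AC} A. Alarc\'on and I. Castro-Infantes, {\it Complete minimal surfaces densely lying in arbitrary domains of $\mathbb R^n$}, Geom. Topol. {\bf 22} (2018), 571--590.
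\bibitem{AF1} A. Alarc\'on and F. Forstneri\v c, {\it Darboux charts around holomorphic Legendrian curves and applications}, Int. Math. Res. Not. (2019), 893--922.
\bibitem{AF2} A. Alarc\'on and F. Forstneri\v c, {\it The Calabi--Yau problem for Riemann surfaces with finite genus and countably many ends}, Rev. Mat. Iberoam. {\bf 37} (2021), 1399--1412.
\bibitem{AFL} A. Alarc\'on, F. Forstneri\v c and F. J. L\'opez, {\it Holomorphic Legendrian curves}, Compos. Math. {\bf 153} (2017), 1945--1986.
\bibitem{BCC} I. Biringer, Y. Chandran, T. Cremaschi, J. Tao, N. G. Vlamis, M. Wang and B. Whitfield, {\it Covers of surfaces}, arXiv:2409.03967.
\bibitem{Bi} E. Bishop, {\it Subalgebras of functions on a Riemann surface}, Pacific J. Math. {\bf 8} (1958), 29--50.
\bibitem{F} F. Forstneri\v c, {\it The Calabi--Yau problem for minimal surfaces with Cantor ends}, Rev. Mat. Iberoam. {\bf 39} (2023), 2067--2077.
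\bibitem{GMM} J. A. G\'alvez, A. Mart\'\i nez and F. Mil\'an, {\it Flat surfaces in the hyperbolic $3$-space}, Math. Ann. {\bf 316} (2000), 419--435.
\bibitem{HS} Z.-X. He and O. Schramm, {\it Fixed points, Koebe uniformization and circle packings}, Ann. of Math. (2) {\bf 137} (1993), 369--406.
\bibitem{J} P. W. Jones, {\it A complete bounded complex submanifold of $\C^3$}, Proc. Amer. Math. Soc. {\bf 76} (1979), 305--306.
\bibitem{KUY} M. Kokubu, M. Umehara and K. Yamada, {\it Flat fronts in hyperbolic $3$-space}, Pacific J. Math. {\bf 216} (2004), 149--175.
\bibitem{MUY} F. Mart\'\i n, M. Umehara and K. Yamada, {\it Flat surfaces in hyperbolic $3$-space whose hyperbolic Gauss maps are bounded}, Rev. Mat. Iberoam. {\bf 30} (2014), 309--316.
\end{thebibliography}
\end{document}
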